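\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic,enumerate,tikz}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bi}{\leftrightarrow}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\PD}{\mathit{PD}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\sib}{sib}
\DeclareMathOperator{\flow}{flow}
\DeclareMathOperator{\rank}{rank}
\numberwithin{equation}{section}

\title{A complete calculus for instrumental variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

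\begin{document}

\begin{abstract}
  The do-calculus identifies every causal effect that is identifiable
  without assumptions on the mechanisms. Once instrumental variables
  are admitted, the known graphical criteria for general linear Gaussian
  models leave a gap between necessity and sufficiency. We close this
  gap for the notion of identifiability behind the classical rank
  condition, in which the edge coefficients are generic and the
  confounding permitted by the graph is arbitrary. Two rules, an
  instrument rule and the decomposition into bidirected components, are
  shown to be complete. They give necessary and sufficient max-flow
  criteria for direct and total effects in every acyclic mixed graph,
  and more generally whenever all feedback loops are confounded. An
  effect that passes the test has one rational formula that is valid for
  all error covariance matrices. For an effect that fails, we construct
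  confounding under which its possible values are unbounded. On acyclic
  graphs, the criterion for total effects is also necessary and
  sufficient for identifying interventional distributions and individual
  counterfactuals in nonparametric triangular models with relevant
  instruments.
\end{abstract}

\maketitle

\section{Introduction}

A mixed graph $G$ on the vertices $1,\dots,n$ specifies a \emph{linear
structural equation model}
\begin{align}\label{eq:sem}
  X=\Lambda^TX+\epsilon .
\end{align}
The coefficient $\lambda_{vw}$ can be nonzero only if $G$ has the edge
$v\to w$. The errors have a positive definite covariance matrix
$\Omega$, whose off-diagonal entry $\omega_{vw}$ can be nonzero only if
$G$ has the edge $v\bi w$. The identification problem asks which causal
effects are determined by the covariance matrix of $X$,
\begin{align}\label{eq:phi}
  \Sigma=\phi_G(\Lambda,\Omega):=(I-\Lambda)^{-T}\Omega(I-\Lambda)^{-1}.
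\end{align}

The answer depends on which parameter values we may disregard. If there
are none, we speak of \emph{global identifiability}. This notion has a
complete theory, for the whole linear model \citep{drton2011} and for
single effects in nonparametric models
\citep{tian2002,huang2006,shpitser2006}. However, it rules out
instrumental variables. In the graph $1\to2\to3$ with $2\bi3$, the
formula $\lambda_{23}=\sigma_{13}/\sigma_{12}$ requires
$\lambda_{12}\neq0$.

\emph{Generic identifiability} disregards a proper algebraic set of
pairs $(\Lambda,\Omega)$. Sufficient conditions for it include
instrumental sets \citep{brito2002}, the half-trek criterion (HTC) of
\citet{foygel2012}, the edgewise and determinantal criteria of
\citet{weihs2017}, and the cutset criteria of
\citet{kumor2019,kumor2020}. The problem is decidable in polynomial space
\citep{dorfler2024}, and in randomized polynomial time when the directed
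part is a rooted tree \citep{gupta2024}. No general graphical
characterization is known; see \citet{hollering2026}. Note that this
notion grants more than an instrument needs, because it also allows us to
disregard particular values of the \emph{confounding}.

\begin{figure}[t]
  \centering
  \tikzset{vx/.style={circle,inner sep=1mm,minimum size=0.55cm,draw,thick}}
  \begin{tikzpicture}[thick,x=1.2cm]
    \foreach \i in {1,...,5} \node[vx] (n\i) at (\i,0) {\i};
    \foreach \i/\j in {1/2,2/3,3/4,4/5} \draw[blue,-latex] (n\i) -- (n\j);
    \draw[blue,-latex] (n2) to[bend right=35] (n5);
    \draw[red,latex-latex] (n2) to[bend left=40] (n3);
    \draw[red,latex-latex] (n4) to[bend left=40] (n5);
    \draw[red,latex-latex] (n2) to[bend left=65] (n5);
    \node at (3,-1.4) {(a)};
  \end{tikzpicture}\hspace{0.8cm}
  \begin{tikzpicture}[thick,x=1.2cm]
    \foreach \i in {1,...,5} \node[vx] (n\i) at (\i,0) {\i};
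    \foreach \i/\j in {1/2,2/3,3/4,4/5} \draw[blue,-latex] (n\i) -- (n\j);
    \draw[blue,-latex] (n1) to[bend right=30] (n5);
    \draw[red,latex-latex] (n2) to[bend left=40] (n3);
    \draw[red,latex-latex] (n4) to[bend left=40] (n5);
    \draw[red,latex-latex] (n2) to[bend left=65] (n5);
    \node at (3,-1.4) {(b)};
  \end{tikzpicture}
  \caption{Two HTC-identifiable graphs. Only in (a) is $\lambda_{45}$
    identified under all permitted confounding.}\label{fig:pair}
\end{figure}

\begin{exmp}\label{ex:pair}
  In both graphs of Figure~\ref{fig:pair}, the HTC first recovers
  $\epsilon_1$ and $\epsilon_3$ and then uses them as instruments for
  the two parents of vertex $5$. The resulting $2\times2$ systems have
  determinants
  \begin{align*}
    \text{(a)}\quad \lambda_{12}\lambda_{34}\,\omega_{11}\omega_{33},
    \qquad\qquad
    \text{(b)}\quad \lambda_{34}\,\omega_{11}(\lambda_{23}\omega_{23}+\omega_{33}).
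  \end{align*}
  In (a) it is enough that two causal effects are nonzero. In (b), for
  every $\lambda_{23}\ne0$ there is a permitted $\Omega$ with
  $\lambda_{23}\omega_{23}+\omega_{33}=0$. The variable
  $X_4-\lambda_{12}\lambda_{23}\lambda_{34}X_1$ is then uncorrelated
  with $\epsilon_1$ and $\epsilon_3$. Any multiple of it can be moved
  into $\epsilon_5$, so every value of $\lambda_{45}$ fits $\Sigma$.
\end{exmp}

We call an effect \emph{uniformly identifiable} if it is determined by
$\Sigma$ for generic $\Lambda$ and \emph{every} permitted $\Omega$. This
is the sense in which an instrument identifies an effect, and the sense
of the rank condition for simultaneous equations \citep{koopmans1950}.
It is the appropriate requirement when a bidirected edge records only
that confounding cannot be excluded. It lies strictly between global and
generic identifiability.

We solve the uniform identification problem for all acyclic mixed graphs,
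and for all graphs whose feedback loops are confounded. To each vertex
$v$ we attach a set $C(v)$, its \emph{core}, which is found by
alternating max-flow and connectivity computations.
Theorem~\ref{thm:main} states the following.
\begin{itemize}
\item A coefficient $\lambda_{pv}$ is uniformly identifiable if and only
  if the classical rank condition holds with the vertices outside
  $C(v)$ in the role of instruments.
\item The total effect of a set $A$ on a vertex $b$ is uniformly
  identifiable if and only if $A\cap C(v)=\emptyset$ for every $v$ that
  has a directed path to $b$ avoiding $A$.
\end{itemize}
The cores also settle the question for every other rational function of
$\Lambda$ (Corollary~\ref{cor:all}).

Our second result is that linearity plays no role in this answer.
Theorem~\ref{thm:np} shows that, on acyclic graphs, the same condition on
$A$ and $b$ is necessary and sufficient in nonparametric models
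$X_v=f_v(X_{\pa(v)},\epsilon_v)$ with $f_v$ smooth and increasing in
$\epsilon_v$, under a relevance condition on the mechanisms. Such models
are a standard setting for nonparametric instruments
\citep{imbens2009,torgovitsky2015,dhault2015}, and their counterfactuals
have been studied for three particular graphs by \citet{nasr2023}.

Our proofs build on several earlier ideas. The decomposition into
bidirected components is due to \citet{tian2002} and \citet{tian2005},
and \citet{drton2016} combined it with passage to ancestral subgraphs.
\citet{kumor2019,kumor2020} used minimum cuts closest to the parents of a
vertex to obtain sufficient conditions. Our counterexamples adapt the
Laplacian construction of \citet{drton2011}, and they vary a single
equation as in \citet[Theorem 5.2]{weihs2017}. The closest completeness
result is that of \citet{tramontano2024}. They obtain a flow criterion of
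the same shape, with a different set of instruments, under a genericity
assumption on the errors that excludes Gaussian distributions. To our
knowledge, ours is the first necessary and sufficient criterion on all
acyclic mixed graphs that admits both instruments and Gaussian errors.

Section~\ref{sec:pre} fixes notation. Section~\ref{sec:cores} introduces
the two rules and the cores. Section~\ref{sec:id} derives the identifying
formulas, and Section~\ref{sec:nonid} proves that nothing else is
uniformly identifiable. Section~\ref{sec:np} treats nonparametric models,
and Section~\ref{sec:conclusion} discusses what remains open. Two lemmas
are proved in the appendix.

\section{Preliminaries}\label{sec:pre}

\subsection{Mixed Graphs and Path Matrices}

Let $G=(V,D,B)$ be a mixed graph without self-loops, with vertex set
$V=\{1,\dots,n\}$, directed edges $D$ and bidirected edges $B$. We write
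$\pa(v)=\{w:w\to v\in G\}$ and $\sib(v)=\{w:w\bi v\in G\}$. For
$S\subset V$, the induced subgraph is $G[S]$, and the \emph{boundary} of
$S$ is
\begin{align*}
  \partial S=\Big(\bigcup_{s\in S}\pa(s)\Big)\setminus S .
\end{align*}
The \emph{districts} of $G[S]$ are the connected components of its
bidirected part. We call $S$ \emph{bidirected-connected} if there is only
one.

\begin{defn}[Confounded Cycles]
  The graph $G$ has \emph{confounded cycles} if the vertex set of every
  directed cycle is bidirected-connected.
\end{defn}

Every acyclic graph has this property. So does every system of
simultaneous equations that leaves the error correlations within each
feedback block unrestricted.

Directed paths may consist of a single vertex. For $Z,P\subset V$, let
$\flow(Z,P)$ be the largest number of vertex-disjoint directed paths from
$Z$ to $P$. By Menger's theorem, this is the smallest size of a
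\emph{$Z$--$P$ cut}, that is, of a vertex set meeting every directed path
from $Z$ to $P$.

Let $\bR^D$ be the space of $n\times n$ matrices supported on $D$, and
let $\bR^D_\reg$ be the subset on which $I-\Lambda$ is invertible. Let
$\PD(B)$ be the set of positive definite matrices with off-diagonal
support in $B$. For $S\subset V$ we view $\bR^S$ as a coordinate subspace
of $\bR^n$, whose standard basis is $e_1,\dots,e_n$. Throughout,
$T=(I-\Lambda)^{-1}$.

\begin{defn}[Nondegenerate Coefficients]
  A matrix $\Lambda\in\bR^D$ is \emph{nondegenerate} if every minor of
  $I-\Lambda$ that does not vanish identically on $\bR^D$ is nonzero at
  $\Lambda$.
\end{defn}

The nondegenerate matrices form the complement of a proper algebraic set.
For them, all principal submatrices of $I-\Lambda$ are invertible.

\begin{lem}\label{lem:gvl}
  Let $\Lambda$ be nondegenerate. Then $\rank T_{Z,P}=\flow(Z,P)$ for
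  all $Z,P\subset V$. Moreover, if $G[U]$ contains a directed path from
  $v$ to $b$, then the $(v,b)$ entry of $(I-\Lambda_{U,U})^{-1}$ is
  nonzero.
\end{lem}

\begin{proof}
  In any directed graph, a $k\times k$ minor of $(I-\Lambda)^{-1}$ is a
  nonzero rational function if and only if there are $k$ vertex-disjoint
  directed paths from its row set to its column set
  \citep{fomin2001}; see also \citet[Lemma A.2]{weihs2017}. Apply this to
  $G$ and to $G[U]$. By Jacobi's identity, each minor in question is, up
  to sign, a minor of $I-\Lambda$ divided by a principal one.
\end{proof}

\subsection{Uniform Identifiability}

Let $\cF(\Lambda,\Omega)$ be the set of all
$(\Lambda',\Omega')\in\bR^D_\reg\times\PD(B)$ with
$\phi_G(\Lambda',\Omega')=\phi_G(\Lambda,\Omega)$. We call it the
\emph{fiber} of $(\Lambda,\Omega)$.

\begin{defn}[Uniform Identifiability]
  A rational map $h$ on $\bR^D$ is \emph{identified at}
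  $(\Lambda,\Omega)$ if it is defined at $\Lambda$ and
  $h(\Lambda')=h(\Lambda)$ for all
  $(\Lambda',\Omega')\in\cF(\Lambda,\Omega)$ at which it is defined. It
  is \emph{uniformly identifiable} if it is identified at
  $(\Lambda,\Omega)$ for all $\Lambda$ outside a proper algebraic subset
  of $\bR^D$ and all $\Omega\in\PD(B)$.
\end{defn}

No restriction is placed on the competing matrix $\Lambda'$. Our main
examples of maps $h$ are edge coefficients and total effects.

\begin{defn}[Total Effect]
  Let $A\subset V$ and $b\notin A$. Let $U=U(A,b)$ be the set of vertices
  that have a directed path to $b$ containing no vertex of $A$. Thus
  $b\in U$ and $\partial U\subset A$. The \emph{total effect} of $A$ on
  $b$ is the vector
  \begin{align*}
    \theta_{A,b}(\Lambda)=\Lambda_{A,U}(I-\Lambda_{U,U})^{-1}e_b .
  \end{align*}
\end{defn}

If the equations for $A$ in \eqref{eq:sem} are replaced by $X_A=a$ and
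the errors are centered, then $X_b$ has mean $\theta_{A,b}^Ta$.

\section{Two Rules and the Core of a Vertex}\label{sec:cores}

It can happen that the errors indexed by a set $S$ are not individually
recoverable, although their linear span is. We therefore keep track of
subspaces. For $\Lambda\in\bR^D_\reg$, define
\begin{align}\label{eq:E}
  E_S(\Lambda)=\operatorname{span}\{(I-\Lambda)e_s:s\in S\}
  =\ker T_{V\setminus S,V}.
\end{align}
A vector $c$ lies in $E_S(\Lambda)$ exactly when $c^TX$ is a linear
combination of the entries of $\epsilon_S$. This space has dimension
$|S|$ and is contained in $\bR^{S\cup\partial S}$. The space $E_V=\bR^n$
is known from the outset, and two rules lead from known spaces to smaller
ones.

\begin{defn}[Derivable Sets]
  A subset of $V$ is \emph{derivable} if it can be reached from $V$ by
  finitely many steps of the following kinds.
  \begin{enumerate}
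  \item[(I)] \emph{Instrument rule.} Pass from $S$ to a set $R\subset S$
    with $\flow(V\setminus S,\partial R)=|\partial R|$.
  \item[(D)] \emph{District rule.} Pass from $S$ to a district of $G[S]$.
  \end{enumerate}
\end{defn}

In rule (I), the vertices that have already been removed act as
instruments for the boundary of $R$. If only one-vertex paths were
allowed, (I) would pass to an ancestral subset of $G[S]$. The two rules
would then be the two steps of the algorithm of \citet{tian2002}.

\begin{thm}\label{thm:sound}
  Let $G$ have confounded cycles, let $\Lambda$ be nondegenerate, and let
  $\Omega\in\PD(B)$. If $S$ is a union of derivable sets, then
  $E_S(\Lambda')=E_S(\Lambda)$ for all
  $(\Lambda',\Omega')\in\cF(\Lambda,\Omega)$.
\end{thm}

\begin{proof}
  Write $E_S=E_S(\Lambda)$ and $E'_S=E_S(\Lambda')$. The equality
  $E_S=E_S'$ holds for $S=V$. It is preserved by unions, because
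  $E_{S_1\cup S_2}=E_{S_1}+E_{S_2}$. We now assume it for $S$ and check
  both rules.

  For (I), the space $E_S\cap\bR^{R\cup\partial R}$ is the kernel of
  $T_{V\setminus S,\,R\cup\partial R}$. This matrix has rank at least
  $|\partial R|$ by Lemma~\ref{lem:gvl}, so its kernel has dimension at
  most $|R|$. The kernel contains $E_R$, and hence
  \begin{align}\label{eq:ruleI}
    E_R=E_S\cap\bR^{R\cup\partial R}.
  \end{align}
  It follows that $E'_R\subset E'_S\cap\bR^{R\cup\partial R}=E_R$. The
  two spaces have the same dimension, so they are equal.

  For (D), let $C$ be a district of $G[S]$. List the strongly connected
  components $L_1,\dots,L_k$ of the directed part of $G[S]$ in
  topological order, and put $S_i=L_1\cup\dots\cup L_i$. Every directed
  edge within $L_i$ lies on a directed cycle in $L_i$. As cycles are
  confounded, each $L_i$ is therefore contained in $C$ or disjoint from
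  it. Since $\partial S_i\subset V\setminus S$, rule (I) gives
  $E_{S_i}=E'_{S_i}$.

  Give $\bR^n$ the inner product defined by
  $\Sigma=\phi_G(\Lambda,\Omega)$. The columns of $I-\Lambda$ then have
  Gram matrix $\Omega$, so $E_C$ is orthogonal to $E_{S\setminus C}$. Let
  $O_i$ be the orthogonal complement of $E_{S_{i-1}}$ in $E_{S_i}$. If
  $L_i\subset C$, then $S_i\setminus C=S_{i-1}\setminus C$, and so $O_i$
  is also the orthogonal complement of $E_{S_{i-1}\cap C}$ in
  $E_{S_i\cap C}$. Summing over these $i$ gives
  \begin{align}\label{eq:ruleD}
    E_C=\bigoplus_{i:\,L_i\subset C}O_i .
  \end{align}
  The argument of this paragraph applies equally to $(\Lambda',\Omega')$,
  with the same inner product and the same spaces $O_i$. Thus $E'_C=E_C$.
\end{proof}

There may be exponentially many derivations, but one for each vertex will
suffice. For $v\in S\subset V$, put
\begin{align}\label{eq:R}
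  R_v(S)=\{v\}\cup\big\{s\in S:
  \flow\big((V\setminus S)\cup\{s\},\pa(v)\big)>\flow\big(V\setminus S,\pa(v)\big)\big\}.
\end{align}
Besides $v$, this set contains the vertices that would provide one more
instrument for the parents of $v$ if they were removed from $S$. For
nondegenerate $\Lambda$ and $s\ne v$, Lemma~\ref{lem:gvl} shows that
\begin{align}\label{eq:rowspan}
  s\in R_v(S)\iff T_{s,\pa(v)}\text{ is not in the row space of }T_{V\setminus S,\pa(v)}.
\end{align}
The next lemma is proved in Appendix~\ref{app:cut}.

\begin{lem}\label{lem:cut}
  Let $v\in S$ and $R=R_v(S)$. Then
  \begin{enumerate}[(a)]
  \item $\flow(V\setminus S,\partial R)=|\partial R|$, and
  \item every vertex of $R$ has a directed path to $v$ in $G[R]$.
  \end{enumerate}
\end{lem}

\begin{algorithm}[t]
  \caption{The core of a vertex.}\label{alg:core}
  \begin{algorithmic}[1]
    \STATE \textbf{Input:} A mixed graph $G=(V,D,B)$ and a vertex $v$.
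    \STATE $S\gets V$
    \REPEAT
    \STATE $S\gets$ the district of $G[R_v(S)]$ that contains $v$
    \UNTIL{$S$ is unchanged.}
    \STATE \textbf{Output:} $C(v)=S$.
  \end{algorithmic}
\end{algorithm}

\begin{defn}[Core]
  The \emph{core} $C(v)$ of $v$ is the output of
  Algorithm~\ref{alg:core}. We write $Z_v=V\setminus C(v)$.
\end{defn}

\begin{prop}\label{prop:core}
  The core $C(v)$ is derivable. It is the largest bidirected-connected
  set $C$ that contains $v$ and satisfies $R_v(C)=C$. It can be computed
  in $O(n(n+|D|+|B|))$ time.
\end{prop}

\begin{proof}
  By Lemma~\ref{lem:cut}(a), each round applies (I) and then (D). The set
  $S$ never grows, and on termination it is bidirected-connected with
  $R_v(S)=S$. By \eqref{eq:rowspan}, $C\subset S$ implies
  $R_v(C)\subset R_v(S)$. So every set $C$ as in the statement stays
  inside $S$ in all rounds.

  To compute flows, split each vertex into an entry and an exit joined by
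  an arc of capacity one. Given a maximum flow from $V\setminus S$ to
  $\pa(v)$, adding $s$ as a source increases its value exactly when the
  sink can be reached from the entry of $s$ in the residual network. One
  backward search finds all such $s$. The current flow stays feasible
  when $S$ shrinks. Hence there are at most $n$ augmentations in total
  and at most $n$ rounds, each taking linear time.
\end{proof}

\begin{exmp}\label{ex:cores}
  For $v=5$ in Figure~\ref{fig:pair}(a), the algorithm produces
  \begin{align*}
    V\xrightarrow{\ \mathrm{(D)}\ }\{2,3,4,5\}
    \xrightarrow{\ \mathrm{(I)}\ }\{3,4,5\}
    \xrightarrow{\ \mathrm{(D)}\ }\{4,5\}
    \xrightarrow{\ \mathrm{(I)}\ }\{5\}.
  \end{align*}
  Vertex $1$ is an instrument for $2$. Removing $2$ separates $3$ from the
  district of $5$, after which $3$ is an instrument for $4$. In
  Figure~\ref{fig:pair}(b) we have $\flow(\{1\},\pa(5))=1$, and each of
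  $2,3,4$ raises this value to two. So $C(5)=\{2,3,4,5\}$. All other
  cores in both graphs are singletons.
\end{exmp}

\section{Identification of Direct and Total Effects}\label{sec:id}

In this section $G$ has confounded cycles. For nondegenerate $\Lambda$,
the space $E_S(\Lambda)$ has a unique basis matrix whose rows indexed by
$S$ form the identity matrix, namely
\begin{align*}
  M_S=(I-\Lambda)_{V,S}(I-\Lambda_{S,S})^{-1}.
\end{align*}
We say that a function of $\Lambda$ has a \emph{uniform formula} if some
rational map is defined at $\phi_G(\Lambda,\Omega)$, and returns the value
of the function there, for every nondegenerate $\Lambda$ and every
$\Omega\in\PD(B)$. The following constructive form of
Theorem~\ref{thm:sound} is proved in Appendix~\ref{app:formula}.

\begin{lem}\label{lem:formula}
  If $S$ is a union of cores, then $M_S$ has a uniform formula that can
  be evaluated with a number of arithmetic operations polynomial in $n$.
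\end{lem}

We begin with edge coefficients, which are obtained as ratios of
determinants.

\begin{thm}\label{thm:edge}
  Let $p\to v\in G$, and suppose that
  \begin{align}\label{eq:edgecrit}
    \flow(Z_v,\pa(v))>\flow(Z_v,\pa(v)\setminus\{p\}).
  \end{align}
  Let $Q$ be a largest subset of $\pa(v)\setminus\{p\}$ with
  $\flow(Z_v,Q)=|Q|$. Put $M=M_{C(v)}$ and $\Gamma=I-M(M^TM)^{-1}M^T$.
  Then $\lambda_{pv}$ is uniformly identifiable and has the uniform
  formula
  \begin{align}\label{eq:ratio}
    \lambda_{pv}=\frac{\det\Gamma_{Q\cup\{p\},\,Q\cup\{v\}}}{\det\Gamma_{Q\cup\{p\},\,Q\cup\{p\}}},
  \end{align}
  where $p$ and $v$ are listed last.
\end{thm}

\begin{proof}
  Let $\Lambda$ be nondegenerate. The matrices $\Gamma$ and $T_{Z_v,V}$
  both have kernel $E_{C(v)}(\Lambda)$, so their columns satisfy the same
  linear relations. By Lemma~\ref{lem:gvl} and \eqref{eq:edgecrit}, the
  columns of $\Gamma$ indexed by $Q$ span those indexed by
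  $\pa(v)\setminus\{p\}$, and the columns indexed by $Q\cup\{p\}$ are
  independent. As $\Gamma=\Gamma^T\Gamma$, the denominator in
  \eqref{eq:ratio} is positive.

  Now let $\Omega\in\PD(B)$ and $(\Lambda',\Omega')\in\cF(\Lambda,\Omega)$.
  By Theorem~\ref{thm:sound} and Proposition~\ref{prop:core}, we have
  $(I-\Lambda')e_v\in E_{C(v)}(\Lambda)$. In other words,
  $\Gamma e_v=\sum_{q\in\pa(v)}\lambda'_{qv}\Gamma e_q$. Substituting this
  in the numerator shows that the ratio in \eqref{eq:ratio} equals
  $\lambda'_{pv}$. This holds at every point of the fiber, including
  $(\Lambda,\Omega)$. Lemma~\ref{lem:formula} expresses $\Gamma$ in terms
  of $\Sigma$.
\end{proof}

\begin{thm}\label{thm:total}
  Let $A\subset V$ and $b\notin A$, and suppose that
  \begin{align}\label{eq:totalcrit}
    C(v)\cap A=\emptyset\quad\text{for all }v\in U(A,b).
  \end{align}
  Then $U=U(A,b)$ is a union of cores. The effect $\theta_{A,b}$ is
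  uniformly identifiable and has the uniform formula
  $\theta_{A,b}=-(M_U)_{A,b}$.
\end{thm}

\begin{proof}
  Let $v\in U$. By Lemma~\ref{lem:cut}(b), each vertex of $C(v)$ has a
  directed path to $v$ inside $C(v)$, and this path avoids $A$. Hence
  $C(v)\subset U$, and $U$ is the union of the cores of its elements.

  For nondegenerate $\Lambda$, Theorem~\ref{thm:sound} now gives
  $E_U(\Lambda')=E_U(\Lambda)$ throughout each fiber
  $\cF(\Lambda,\Omega)$. So $I-\Lambda'_{U,U}$ is invertible, and
  $\Lambda'$ yields the same matrix $M_U$ as $\Lambda$. The formula
  follows from $(I-\Lambda)_{A,U}=-\Lambda_{A,U}$ and
  Lemma~\ref{lem:formula}.
\end{proof}

\begin{rem}
  A uniform formula is smooth near $\Sigma$. Evaluated at the sample
  covariance matrix of independent observations with finite fourth
  moments, it gives an asymptotically normal estimator at the parametric
  rate. This holds for every nondegenerate $\Lambda$, whatever the
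  confounding.
\end{rem}

\section{Nonidentifiability and Completeness}\label{sec:nonid}

Algorithm~\ref{alg:core} stops when neither rule makes progress. Each of
the two failures supplies half of a counterexample. Because (I) is stuck,
some linear combination of the parents of $v$ involves every error in
$C(v)\setminus\{v\}$ and none outside $C(v)$. Because (D) is stuck, these
errors can be correlated in a way that hides the combination. The
resulting theorem holds for arbitrary mixed graphs. Define
\begin{align*}
  K_v(\Lambda)=E_{C(v)}(\Lambda)\cap\bR^{\pa(v)}
  =\{x\in\bR^{\pa(v)}:Tx\in\bR^{C(v)}\},
\end{align*}
and call $x\in K_v(\Lambda)$ \emph{full} if $(Tx)_c\neq0$ for all
$c\in C(v)\setminus\{v\}$.

\begin{thm}\label{thm:line}
  Let $G$ be any mixed graph, let $\Lambda$ be nondegenerate, and let
  $v\in V$. The full vectors are dense in $K_v(\Lambda)$. For each full
  $x$ there is an $\Omega\in\PD(B)$ with the following property. For all
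  $t\in\bR$ with $t\,(Tx)_v\ne1$, the fiber $\cF(\Lambda,\Omega)$ contains
  a point with coefficient matrix
  \begin{align*}
    \Lambda_t=\Lambda+t\,xe_v^T .
  \end{align*}
\end{thm}

\begin{proof}
  Write $C=C(v)$. Since $R_v(C)=C$, \eqref{eq:rowspan} shows that for
  $c\in C\setminus\{v\}$ the linear form $x\mapsto(Tx)_c$ does not vanish
  identically on $K_v(\Lambda)$. So the full vectors form the complement
  of finitely many hyperplanes.

  Fix a full $x$ and let $y=Tx$. Let $\bar y$ be $y$ with its $v$-th entry
  replaced by $1$, so that $\bar y$ has support exactly $C$. Choose a
  spanning tree of the bidirected part of $G[C]$. For
  $c\in C\setminus\{v\}$, let $\pi(c)$ be the neighbor of $c$ on the tree
  path to $v$. Put
  \begin{align*}
    q_w=\begin{cases}
      e_w/\bar y_w-e_{\pi(w)}/\bar y_{\pi(w)}&\text{if }w\in C\setminus\{v\},\\
      e_w&\text{otherwise,}
    \end{cases}
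    \qquad\qquad \Omega=\sum_{w\in V}q_wq_w^T .
  \end{align*}
  Induction along the tree shows that the $q_w$ span $\bR^n$, so $\Omega$
  is positive definite. Its nonzero off-diagonal entries correspond to
  tree edges. Hence $\Omega\in\PD(B)$.

  We have $q_w^T\bar y=0$ for $w\ne v$ and $q_v^T\bar y=1$. Thus
  $\Omega\bar y=e_v$ and $\Omega y=e_v+(y_v-1)\Omega e_v$. In particular,
  \begin{align}\label{eq:hidden}
    (\Omega y)_w=0\quad\text{for all }w\notin\{v\}\cup\sib(v).
  \end{align}

  The matrix $H_t=I-t\,ye_v^T$ has determinant $1-ty_v\neq0$ and satisfies
  $I-\Lambda_t=(I-\Lambda)H_t$. As $x\in\bR^{\pa(v)}$, it follows that
  $\Lambda_t\in\bR^D_\reg$. The matrix $\Omega_t=H_t^T\Omega H_t$ is
  positive definite, and it agrees with $\Omega$ outside row and column
  $v$. For $w\notin\{v\}\cup\sib(v)$, equation \eqref{eq:hidden} gives
  $(\Omega_t)_{wv}=\omega_{wv}-t(\Omega y)_w=0$. Therefore
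  $\Omega_t\in\PD(B)$. Finally, the factors $H_t$ cancel in
  \eqref{eq:phi}, so
  $\phi_G(\Lambda_t,\Omega_t)=\phi_G(\Lambda,\Omega)$.
\end{proof}

We can now show that the conditions of Section~\ref{sec:id} are
necessary.

\begin{thm}[Completeness]\label{thm:main}
  Let $G$ be a mixed graph with confounded cycles, for instance an
  acyclic one.
  \begin{enumerate}[(a)]
  \item An edge coefficient $\lambda_{pv}$ is uniformly identifiable if
    and only if \eqref{eq:edgecrit} holds.
  \item A total effect $\theta_{A,b}$ is uniformly identifiable if and
    only if \eqref{eq:totalcrit} holds.
  \item The matrix $\Lambda$ is uniformly identifiable if and only if
    $C(v)=\{v\}$ for all $v$.
  \end{enumerate}
  If the condition in (a) or (b) fails, then for every nondegenerate
  $\Lambda$ there is an $\Omega\in\PD(B)$ such that the coefficient, or
  some entry of the effect, takes all but at most two real values on
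  $\cF(\Lambda,\Omega)$. If $G$ is acyclic, it takes all real values.
\end{thm}

\begin{proof}
  Theorems~\ref{thm:edge} and~\ref{thm:total} give sufficiency in (a) and
  (b). For necessity, fix a nondegenerate $\Lambda$.

  (a) If \eqref{eq:edgecrit} fails, then column $p$ of $T_{Z_v,\pa(v)}$ is
  a linear combination of the other columns. So some $x\in K_v(\Lambda)$
  has $x_p\ne0$, and by density we may take $x$ to be full. On the line
  from Theorem~\ref{thm:line}, the coefficient equals $\lambda_{pv}+tx_p$.

  (b) Suppose that $v\in U=U(A,b)$ and $C(v)\cap A\ne\emptyset$. Take a
  full $x\in K_v(\Lambda)$, and note that it is supported on
  $\pa(v)\subset U\cup A$. Put
  \begin{align*}
    N=(I-\Lambda_{U,U})^{-1},\qquad \kappa=(Nx_U)_v,\qquad
    \eta=x_A+\Lambda_{A,U}Nx_U .
  \end{align*}
  For $t\kappa\ne1$, the inverse $N_t=(I-(\Lambda_t)_{U,U})^{-1}$ exists
  and satisfies $N_t=N+tNx_Ue_v^TN_t$. It follows that
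  $(N_t)_{vb}=N_{vb}/(1-t\kappa)$ and
  \begin{align}\label{eq:move}
    \theta_{A,b}(\Lambda_t)=\theta_{A,b}(\Lambda)+\frac{t\,N_{vb}}{1-t\kappa}\,\eta .
  \end{align}
  Here $N_{vb}\ne0$ by Lemma~\ref{lem:gvl}. If $\eta$ were zero, then
  $x=(I-\Lambda)_{V,U}Nx_U$, and so $Tx$ would be supported on $U$. This
  is impossible because $x$ is full and $C(v)$ meets $A$. Hence some entry
  of \eqref{eq:move} is a nonconstant fractional linear function of $t$.

  In both cases the function of $t$ omits at most one real value, and the
  condition $t(Tx)_v\ne1$ removes at most one more. If $G$ is acyclic,
  there is no directed path from $v$ to $\pa(v)$. Then $(Tx)_v=\kappa=0$,
  and no value is lost.

  (c) If $C(v)=\{v\}$, then Theorem~\ref{thm:sound} determines the line
  spanned by $(I-\Lambda)e_v$. This determines the vector, whose $v$-th
  entry is $1$. If $C(v)\ne\{v\}$, then full vectors are nonzero and
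  Theorem~\ref{thm:line} applies.
\end{proof}

\begin{exmp}
  In Figure~\ref{fig:pair}(a), all effects are uniformly identifiable. In
  Figure~\ref{fig:pair}(b), the total effect of $2$ on $4$ is uniformly
  identifiable, but that of $2$ on $5$ is not.

  Next consider the graph of \citet[Figure 2a]{weihs2017}. It has the
  edges $1\to2$, $1\to3$, $1\to4\to5$ and $1\bi w$ for $w=2,\dots,5$. They
  show that $\lambda_{45}$ is generically a ratio of two minors of
  $\Sigma$. Here $C(5)=\{1,4,5\}$ and $\flow(Z_5,\pa(5))=0$. So for every
  nondegenerate $\Lambda$ there is confounding under which $\lambda_{45}$
  is not identified, and no other formula can avoid this.
\end{exmp}

The same arguments cover path-specific effects, contrasts, and any other
rational function of the coefficients. Let $\cK(\Lambda)\subset\bR^D$ be
the space of matrices whose $v$-th column lies in $K_v(\Lambda)$ for
every $v$.

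\begin{cor}\label{cor:all}
  Let $G$ have confounded cycles.
  \begin{enumerate}[(a)]
  \item Let $\Lambda$ be nondegenerate. The space $E_S$ is constant on
    $\cF(\Lambda,\Omega)$ for every $\Omega\in\PD(B)$ if and only if $S$
    is a union of derivable sets.
  \item A rational function $h$ on $\bR^D$ is uniformly identifiable if
    and only if its differential at $\Lambda$ vanishes on $\cK(\Lambda)$
    for generic $\Lambda$.
  \end{enumerate}
\end{cor}

\begin{proof}
  (a) Sufficiency is Theorem~\ref{thm:sound}. If $S$ is not a union of
  derivable sets, then $C(v)\not\subset S$ for some $v\in S$. For a full
  $x\in K_v(\Lambda)$ and $t\ne0$, the vector
  $(I-\Lambda_t)e_v=(I-\Lambda)(e_v-tTx)$ is then not in $E_S(\Lambda)$.

  (b) For necessity, differentiate $h$ at $t=0$ along the lines of
  Theorem~\ref{thm:line}. Their directions span $\cK(\Lambda)$.

  Conversely, let $\mathcal O$ be a nonempty Zariski open set of
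  nondegenerate matrices on which $h$ is defined and the condition holds.
  Let $\Lambda\in\mathcal O$, and let
  $(\Lambda',\Omega')\in\cF(\Lambda,\Omega)$ with $h$ defined at
  $\Lambda'$. By Theorem~\ref{thm:sound},
  $E_{C(v)}(\Lambda')=E_{C(v)}(\Lambda)$ for all $v$. In particular,
  $\Delta=\Lambda'-\Lambda$ lies in $\cK(\Lambda)$. For all but finitely
  many $s$ we have $\Lambda+s\Delta\in\mathcal O$. For these $s$, the
  columns spanning $E_{C(v)}(\Lambda+s\Delta)$ lie in $E_{C(v)}(\Lambda)$,
  so the two spaces agree. Hence $\cK(\Lambda+s\Delta)=\cK(\Lambda)$. The
  rational function $s\mapsto h(\Lambda+s\Delta)$ therefore has derivative
  zero, and $h(\Lambda')=h(\Lambda)$.
\end{proof}

\begin{rem}
  Suppose in addition that any two vertices in the same district of $G$
  are joined by a bidirected edge, so that $\PD(B)$ consists of all
  positive definite matrices with a given block-diagonal pattern. Then
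  \eqref{eq:hidden} holds for \emph{every} $\Omega\in\PD(B)$, because $y$
  is supported on the district of $v$. For these graphs,
  Theorem~\ref{thm:main} also characterizes generic identifiability.
\end{rem}

\section{Nonparametric Models}\label{sec:np}

We now drop linearity. Let $G$ be acyclic, with its vertices numbered in
topological order.

\begin{defn}[Triangular Model]
  A \emph{triangular model} on $G$ is a system
  \begin{align*}
    X_v=f_v(X_{\pa(v)},\epsilon_v),\qquad v\in V,
  \end{align*}
  with the following properties.
  \begin{enumerate}[(i)]
  \item Each $f_v:\bR^{\pa(v)}\times\bR\to\bR$ is continuously
    differentiable. For every $x$, the function $f_v(x,\cdot)$ maps onto
    $\bR$ and has positive derivative.
  \item The vector $\epsilon$ has a positive density on $\bR^n$.
  \item If $S$ and $S'$ are disjoint and no bidirected edge joins them,
    then $\epsilon_S$ and $\epsilon_{S'}$ are independent.
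  \end{enumerate}
\end{defn}

Solving the equations gives $X=F(\epsilon)$ for a $C^1$ diffeomorphism $F$
of $\bR^n$. We write $r=F^{-1}$. The component $r_v(x)$ depends only on
$x_v$ and $x_{\pa(v)}$.

\begin{defn}[Relevance]
  A triangular model is \emph{relevant} if, whenever $\flow(Z,W)=|W|$, the
  Jacobian matrix $\partial F_W(\xi)/\partial\xi_Z$ has rank $|W|$ for a
  dense set of points $\xi\in\bR^n$.
\end{defn}

Relevance concerns only the mechanisms. For real analytic $f_v$, it is
enough that each of these ranks is attained at one point. In a linear
model the Jacobian matrix is $(T_{Z,W})^T$, so the model is relevant if
$\Lambda$ is nondegenerate.

Let $A\subset V$, $b\notin A$ and $U=U(A,b)$. Consider a unit with
observed values $x\in\bR^n$. Its \emph{counterfactual} $X_b(a\mid x)$ is
the value of $X_b$ obtained from the errors $r(x)$ when the equations for
$A$ are replaced by $X_A=a$. Since $r_U$ depends only on the coordinates
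in $U\cup A$, this is the $b$-th entry of the unique solution $x_U^*$ of
\begin{align}\label{eq:cf}
  r_U(x^*_U,a)=r_U(x_U,x_A).
\end{align}
The \emph{interventional distribution} of $X_b$ under $X_A=a$ is the law
of $X_b(a\mid X)$.

\begin{thm}\label{thm:np}
  Let $G$ be acyclic, $A\subset V$ and $b\notin A$. The following are
  equivalent.
  \begin{enumerate}[(i)]
  \item $C(v)\cap A=\emptyset$ for all $v\in U(A,b)$.
  \item Any two triangular models on $G$ with the same law of $X$, at
    least one of which is relevant, have the same counterfactuals
    $X_b(a\mid x)$ for all $a$ and $x$.
  \item Any two relevant triangular models on $G$ with the same law of $X$
    have the same interventional distribution of $X_b$ under $X_A=a$, for
    all $a$.
  \item Statement (iii) holds for centered linear Gaussian models with
    nondegenerate coefficients.
  \end{enumerate}
\end{thm}

\begin{proof}
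  Clearly (ii) implies (iii), and (iii) implies (iv). If (i) fails, take
  the line $\Lambda_t$ from the proof of Theorem~\ref{thm:main}(b). For
  small $t\ne0$, the matrix $\Lambda_t$ is nondegenerate. The centered
  Gaussian models $(\Lambda,\Omega)$ and $(\Lambda_t,\Omega_t)$ have the
  same law of $X$, and their total effects differ by \eqref{eq:move}. So
  (iv) fails.

  It remains to show that (i) implies (ii). Let $F$ and $r$ belong to the
  relevant model and $r'$ to the other one, and put $\Psi=r'\circ F$. Then
  $\epsilon'=\Psi(\epsilon)$ has the error distribution of the second
  model. The component $\Psi_v(\xi)$ depends only on $\xi_1,\dots,\xi_v$,
  and as a function of $\xi_v$ it is an increasing bijection of $\bR$.

  Call $S$ \emph{aligned} if $\Psi_S(\xi)$ depends only on $\xi_S$. In
  that case $\Psi_S$ is a bijection of $\bR^S$, by its triangular form.
  The set $V$ is aligned, and so are unions of aligned sets. We show that
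  both rules preserve alignment. Let $S$ be aligned.

  For (I), put $W=\partial R$ and $Z=V\setminus S$. Solving the equations
  for $R$ in the first model expresses $F_R(\xi)$ as a $C^1$ function of
  $F_W(\xi)$ and $\xi_R$. Since $r'_R$ depends only on the coordinates in
  $R\cup W$, there is a $C^1$ map $g$ with
  \begin{align*}
    \Psi_R(\xi)=g(F_W(\xi),\xi_R).
  \end{align*}
  Let $J(\xi)$ be the Jacobian matrix of $g$ in its first argument,
  evaluated at $(F_W(\xi),\xi_R)$. For $j\notin R$, the chain rule gives
  \begin{align}\label{eq:chain}
    \frac{\partial\Psi_R}{\partial\xi_j}=J(\xi)\,\frac{\partial F_W}{\partial\xi_j}.
  \end{align}
  The left-hand side vanishes for $j\in Z$, because $S$ is aligned. By
  relevance, $\partial F_W/\partial\xi_Z$ has full row rank on a dense
  set. So $J$ vanishes on a dense set, and hence everywhere. Now
  \eqref{eq:chain} shows that $R$ is aligned.

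  For (D), let $C$ be a district of $G[S]$. We use conditional
  distribution functions, as in \citet{rosenblatt1952}, to show by
  induction on $c\in C$ that $\Psi_c$ depends only on $\xi_C$. The set
  $P=\{s\in S:s<c\}$ is aligned, so $\epsilon_P$ and $\epsilon'_P$
  generate the same $\sigma$-field. Moreover, $\Psi_c$ is a function of
  $(\xi_P,\xi_c)$.

  Let $H$ be the conditional distribution function of $\epsilon_c$ given
  $\epsilon_{P\cap C}$, and define $H'$ likewise for $\epsilon'$. As the
  densities are positive, we may choose versions that are strictly
  increasing. In both models the errors in $C$ are independent of those in
  $S\setminus C$. So $H$ and $H'$ are also the conditional distribution
  functions given $\epsilon_P$ and $\epsilon'_P$. For fixed $t$, the events
  $\{\epsilon_c\le t\}$ and $\{\epsilon'_c\le\Psi_c(\epsilon_P,t)\}$
  coincide. Therefore
  \begin{align*}
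    H(t\mid\xi_{P\cap C})=H'\big(\Psi_c(\xi_P,t)\mid\Psi_{P\cap C}(\xi_P)\big)
  \end{align*}
  for Lebesgue almost all $\xi_P$. By induction, $\Psi_{P\cap C}$ depends
  only on $\xi_{P\cap C}$. Inverting $H'$, we see that $\Psi_c(\cdot,t)$
  agrees almost everywhere with a function of $\xi_{P\cap C}$. By Fubini's
  theorem and continuity, it does not depend on $\xi_{P\setminus C}$ at
  all. Thus $C$ is aligned.

  Under (i), the set $U$ is a union of cores by Theorem~\ref{thm:total},
  so it is aligned. This means that $r'_U=\Psi_U\circ r_U$, where $\Psi_U$
  is injective. Equation \eqref{eq:cf} therefore has the same solution in
  both models.
\end{proof}

By the equivalence of (ii) and (iv), the criterion is complete for every
class of relevant triangular models that contains the nondegenerate linear
Gaussian ones. Examples are the relevant linear, additive noise and
location-scale models with arbitrary positive error densities.

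\begin{exmp}
  In Figure~\ref{fig:pair}(a) all cores are singletons. So in a relevant
  triangular model on this graph, the law of $X$ determines every
  counterfactual of every unit. The do-calculus does not identify even the
  interventional distribution of $X_5$ given an intervention on $X_4$,
  because of the pair of edges $4\to5$ and $4\bi5$. In
  Figure~\ref{fig:pair}(b), relevance does not suffice to identify that
  distribution, although the linear model is HTC-identifiable.
\end{exmp}

\section{Conclusion}\label{sec:conclusion}

Suppose that the mechanisms are relevant and that nothing is assumed about
the confounding beyond the graph. We have shown that repeated use of
instruments and district decomposition then identifies everything that can
be identified. The outcome is recorded in one set per vertex and is
computed by max-flow. On acyclic graphs, the resulting criterion for total
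effects is the same for linear Gaussian and for nonparametric triangular
models.

Two questions lie outside these results. First, we have not characterized
generic identifiability in general. For graphs with confounded cycles,
Theorem~\ref{thm:main} shows what any further generic criterion must rely
on: for every nondegenerate $\Lambda$, it has to exclude some confounding
that the graph permits.

Second, the assumption on cycles cannot simply be dropped. In the
two-cycle $1\rightleftarrows2$ without bidirected edges both cores are
singletons, but the model has four parameters and $\Sigma$ has only three
distinct entries. For arbitrary mixed graphs our conditions remain
necessary, since that direction uses only Theorem~\ref{thm:line}.
Sufficient conditions are obtained by first adding bidirected edges along
the directed cycles, which can only enlarge the fibers. We leave the exact
answer for unconfounded feedback open.

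\appendix

\section{Proof of Lemma \ref{lem:cut}}\label{app:cut}

Put $Z=V\setminus S$, $P=\pa(v)$ and $k=\flow(Z,P)$. For $W\subset V$, let
$Y(W)$ be the set of vertices that have a directed path to $P$ containing
no vertex of $W$. Among the $Z$--$P$ cuts of size $k$, choose $W$ so that
$Y=Y(W)$ is as small as possible. We claim that
\begin{align}\label{eq:closest}
  Y=\{s\in V:\flow(Z\cup\{s\},P)>k\}.
\end{align}
If $s\notin Y$, then $W$ is also a $(Z\cup\{s\})$--$P$ cut, so $s$ is not
in the right-hand side.

Now let $s\in Y$. We first show that $\flow(W\cup\{s\},P)=k+1$. Otherwise
there is a $(W\cup\{s\})$--$P$ cut $W'$ of size at most $k$. A directed
path to $P$ that meets $W$ must then also meet $W'$. Hence $W'$ is a
$Z$--$P$ cut, necessarily of size $k$, and $Y(W')\subset Y\setminus\{s\}$.
This contradicts the choice of $W$.

So there are $k+1$ disjoint paths from $W\cup\{s\}$ to $P$. Each vertex of
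$W$ starts one of them, and therefore all their other vertices lie in $Y$.
Next take $k$ disjoint paths from $Z$ to $P$. Each contains exactly one
vertex of $W$, and we truncate it there. The truncated paths avoid $Y$,
since otherwise $P$ could be reached from $Z$ without meeting $W$. Joining
the two families at $W$ gives $k+1$ disjoint paths from $Z\cup\{s\}$ to
$P$. This proves \eqref{eq:closest}, and so $R=Y\cup\{v\}$.

By the definition of $Y$, every parent of a vertex in $Y$ lies in
$Y\cup W$, and so does every vertex of $P$. Thus $\partial R\subset W$, and
the truncated paths that end in $\partial R$ prove (a). For (b), a
directed path to $P$ that avoids $W$ lies entirely in $Y$, and its last
vertex is a parent of $v$. \qed

\section{Proof of Lemma \ref{lem:formula}}\label{app:formula}

We start from $M_V=I$ and follow the derivations in
Algorithm~\ref{alg:core}. We must check that every matrix we invert is
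invertible for all nondegenerate $\Lambda$ and all $\Omega\in\PD(B)$. We
use repeatedly that a vector in $E_S$ is determined by its coordinates in
$S$.

Consider a step (I) from $S$ to $R$. Write $M=M_S$ and
$J=V\setminus(R\cup\partial R)$. The columns of $M_R$ lie in $E_S$, so
$M_R=M_{V,R}+M_{V,S\setminus R}N$ for some matrix $N$. They vanish on $J$,
so
\begin{align*}
  M_{J,S\setminus R}\,N=-M_{J,R}.
\end{align*}
The matrix $M_{J,S\setminus R}$ has full column rank. Indeed, if it
annihilates $c$, then $M_{V,S\setminus R}\,c$ lies in $E_R$ by
\eqref{eq:ruleI} and vanishes on $R$, which forces $c=0$. Hence the normal
equations give $N$ as a rational function of $M$ that is defined at all
the points in question.

For a step (D) from $S$ to $C$, we use the notation in the proof of
Theorem~\ref{thm:sound}. The matrices $M_{S_i}$ are obtained by steps (I).
Vectors in $E_{S_{i-1}}$ vanish on $L_i$, so the columns of $M_{S_i}$
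indexed by $L_i$ form a basis of $E_{S_i}$ modulo $E_{S_{i-1}}$.
Multiplying them by $I-M(M^T\Sigma M)^{-1}M^T\Sigma$, where now
$M=M_{S_{i-1}}$, gives a basis of $O_i$. The inverse exists because
$\Sigma$ is positive definite. By \eqref{eq:ruleD}, these bases combine to
a basis matrix $H$ of $E_C$. Writing $H_C$ for its rows indexed by $C$, we
have $M_C=HH_C^{-1}$.

Finally, let $S$ be a union of cores, and form $H$ by placing their basis
matrices side by side. Its columns span $E_S$, so $H=M_SH_S$ and $H_S$ has
full row rank. Thus $M_S=HH_S^T(H_SH_S^T)^{-1}$. There are at most $n$
cores, and each is derived in at most $2n$ steps. So the total number of
arithmetic operations is polynomial in $n$. \qed

\begin{thebibliography}{99}

\bibitem[Brito and Pearl(2002)]{brito2002}
C.~Brito and J.~Pearl. Generalized instrumental variables. In
\emph{Proceedings of UAI}, pages 85--93, 2002.

\bibitem[D'Haultf{\oe}uille and F\'evrier(2015)]{dhault2015}
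X.~D'Haultf{\oe}uille and P.~F\'evrier. Identification of nonseparable
triangular models with discrete instruments. \emph{Econometrica},
83:1199--1210, 2015.

\bibitem[D\"orfler et~al.(2024)]{dorfler2024}
J.~D\"orfler, B.~van~der Zander, M.~Bl\"aser, and M.~Li\'skiewicz. On the
complexity of identification in linear structural causal models.
arXiv:2407.12528, 2024.

\bibitem[Drton et~al.(2011)]{drton2011}
M.~Drton, R.~Foygel, and S.~Sullivant. Global identifiability of linear
structural equation models. \emph{Ann. Statist.}, 39:865--886, 2011.

\bibitem[Drton and Weihs(2016)]{drton2016}
M.~Drton and L.~Weihs. Generic identifiability of linear structural
equation models by ancestor decomposition. \emph{Scand. J. Stat.},
43:1035--1045, 2016.

\bibitem[Fomin(2001)]{fomin2001}
S.~Fomin. Loop-erased walks and total positivity. \emph{Trans. Amer. Math.
Soc.}, 353:3563--3583, 2001.

\bibitem[Foygel et~al.(2012)]{foygel2012}
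R.~Foygel, J.~Draisma, and M.~Drton. Half-trek criterion for generic
identifiability of linear structural equation models. \emph{Ann. Statist.},
40:1682--1713, 2012.

\bibitem[Gupta and Bl\"aser(2024)]{gupta2024}
A.~Gupta and M.~Bl\"aser. Identification for tree-shaped structural causal
models in polynomial time. In \emph{Proceedings of AAAI}, 2024.

\bibitem[Hollering et~al.(2026)]{hollering2026}
B.~Hollering, P.~Misra, and N.~Sturma. Efficient symbolic computations for
identifying causal effects. arXiv:2604.20516, 2026.

\bibitem[Huang and Valtorta(2006)]{huang2006}
Y.~Huang and M.~Valtorta. Pearl's calculus of intervention is complete. In
\emph{Proceedings of UAI}, 2006.

\bibitem[Imbens and Newey(2009)]{imbens2009}
G.~W. Imbens and W.~K. Newey. Identification and estimation of triangular
simultaneous equations models without additivity. \emph{Econometrica},
77:1481--1512, 2009.

\bibitem[Koopmans et~al.(1950)]{koopmans1950}
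T.~C. Koopmans, H.~Rubin, and R.~B. Leipnik. Measuring the equation systems
of dynamic economics. In \emph{Statistical Inference in Dynamic Economic
Models}. Wiley, 1950.

\bibitem[Kumor et~al.(2019)]{kumor2019}
D.~Kumor, B.~Chen, and E.~Bareinboim. Efficient identification in linear
structural causal models with instrumental cutsets. In \emph{Advances in
Neural Information Processing Systems 32}, 2019.

\bibitem[Kumor et~al.(2020)]{kumor2020}
D.~Kumor, C.~Cinelli, and E.~Bareinboim. Efficient identification in linear
structural causal models with auxiliary cutsets. In \emph{Proceedings of
ICML}, PMLR 119, pages 5501--5510, 2020.

\bibitem[Nasr-Esfahany et~al.(2023)]{nasr2023}
A.~Nasr-Esfahany, M.~Alizadeh, and D.~Shah. Counterfactual identifiability
of bijective causal models. In \emph{Proceedings of ICML}, 2023.
arXiv:2302.02228.

\bibitem[Rosenblatt(1952)]{rosenblatt1952}
M.~Rosenblatt. Remarks on a multivariate transformation. \emph{Ann. Math.
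Statist.}, 23:470--472, 1952.

\bibitem[Shpitser and Pearl(2006)]{shpitser2006}
I.~Shpitser and J.~Pearl. Identification of joint interventional
distributions in recursive semi-Markovian causal models. In
\emph{Proceedings of AAAI}, 2006.

\bibitem[Tian(2005)]{tian2005}
J.~Tian. Identifying direct causal effects in linear models. In
\emph{Proceedings of AAAI}, 2005.

\bibitem[Tian and Pearl(2002)]{tian2002}
J.~Tian and J.~Pearl. A general identification condition for causal
effects. In \emph{Proceedings of AAAI}, 2002.

\bibitem[Torgovitsky(2015)]{torgovitsky2015}
A.~Torgovitsky. Identification of nonseparable models using instruments
with small support. \emph{Econometrica}, 83:1185--1197, 2015.

\bibitem[Tramontano et~al.(2024)]{tramontano2024}
D.~Tramontano, M.~Drton, and J.~Etesami. Parameter identification in linear
non-Gaussian causal models under general confounding. arXiv:2405.20856,
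2024.

\bibitem[Weihs et~al.(2017)]{weihs2017}
L.~Weihs, B.~Robinson, E.~Dufresne, J.~Kenkel, K.~Kubjas, R.~L. McGee~II,
N.~Nguyen, E.~Robeva, and M.~Drton. Determinantal generalizations of
instrumental variables. arXiv:1702.03884, 2017.

\end{thebibliography}

\end{document}
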